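# A short proof of Voronov's PBW criterion for quantum supermatrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Voronov proved that the algebra of quantum matrices between two Sudbery superspaces has classical dimension exactly when both bases can be ordered with the same quantum constant. His proof goes through seventeen configurations of cubic monomials and twelve equations on the parameters. We derive both directions from one identity, which holds uniformly for all parities and all coincidences of indices. The proof uses only linear algebra and includes roots of unity and positive characteristic.

## 1. Introduction

### The theorem

Fix a field. A *parameter set* is a finite set $X$ with a parity $a\mapsto\tilde a\in\{0,1\}$ and scalars $p_{ab},q_{ab}$ such that
$$
p_{ab}p_{ba}=q_{ab}q_{ba}=1,\qquad p_{aa}=q_{aa}=(-1)^{\tilde a},\qquad p_{ab}+q_{ab}\ne0 .
$$
These are the data of a quantum superspace in [V, Example 2.5]. For $a=b$, the last condition excludes characteristic 2.

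Put $c_{ab}=p_{ab}/q_{ab}$, so that $c_{ab}\neq 0,-1$. A *$c$-order* on $X$ is a total order such that $c_{ab}=c$ whenever $a<b$.

Take two disjoint parameter sets: $X$, with elements $a,b$ (rows), and $Y$, with elements $k,l,m$ (columns). Let $t_{ak}$ be generators of parity $\tilde a+\tilde k$. For words $\mathbf a\in X^n$ and $\mathbf k\in Y^n$, write
$$
[\mathbf a\mid\mathbf k]=(-1)^{\sum_{i<j}\tilde k_i\tilde a_j}\;t_{a_1k_1}\cdots t_{a_nk_n},
$$
and extend the bracket bilinearly. Voronov's algebra $M=M(X,Y)$ is defined by the relations
$$
[\,ab+q_{ba}\,ba\mid kl-q_{kl}\,lk\,]=0,\qquad
[\,ab-p_{ba}\,ba\mid kl+p_{kl}\,lk\,]=0 \tag{1}
$$
for all $a,b,k,l$. When expanded, these are the two defining relations in [V, Example 2.5].

Given total orders on $X$ and $Y$, order the generators first by row and then by column. An *ordered monomial* is a weakly increasing product in which no odd generator is repeated. The algebra $M$ has *classical dimension* if its dimension in each degree equals the number of ordered monomials of that degree. This number does not depend on the orders.

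**Theorem** (Voronov [V, Theorem 3.2]). *Let $|X|,|Y|\ge2$. Then $M$ has classical dimension if and only if $X$ and $Y$ admit $c$-orders for one and the same $c\ne0,-1$. In that case the ordered monomials form a basis of $M$, for any total orders on $X$ and $Y$.*

Voronov states the condition with two constants satisfying $c_\alpha=c_\beta^{\pm1}$. This is equivalent, because the reverse of a $c$-order is a $c^{-1}$-order. The hypothesis $|X|,|Y|\ge2$ is tacit in [V]. It cannot be dropped, and Section 6 settles the remaining cases.

### Previous proofs

The only proof of the full statement that I know is Voronov's. It applies the diamond lemma [B] to 17 configurations of matrix entries and obtains 12 equations, seven of them nontrivial. Two are displayed, and the final verification is described as a direct but laborious check.

Parts of the statement have other proofs.

- The square case, with the same parameters on both sides, was studied by Manin [M], Sudbery [S1, S2], Artin–Schelter–Tate [AST] and Phung Ho Hai [H1]. The link between the ordering condition and the Yang–Baxter equation goes back to this work; see also Hazewinkel [Hz].
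- For two Hecke symmetries with the same parameter, Hai [H2, Theorem 3.1] computed the Hilbert series of the quantum hom-space using semisimple Hecke algebras. Skryabin [Sk] extended this to roots of unity under a condition on the Hecke modules involved. This approach gives sufficiency once the braid relation is checked and the modules are identified. It assumes the conditions that the necessity half must prove.
- For one generic parameter, Zhang [Z, Proposition 3.8] obtained the basis for rectangular supermatrices from quantum Howe duality.

### What is new

The contribution is the proof. We sort only the row indices and treat the column indices as a single tensor. Both directions then reduce to one question: when an entry passes two entries of another row, are the relations of that row preserved?

Identity (6) answers this for arbitrary parameters. That one calculation yields the equality of the constants, the existence of the orders, and the braid relation. The proof needs no list of cubic overlaps, no separate verification of the Yang–Baxter equation, no representation theory and no specialization argument. It uses no result from the literature.

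Two ideas are borrowed. Building quantum matrices from rows that commute through an $R$-matrix is familiar from braided tensor products [MM, LZZ]. The induction in Section 5 is the classical square-and-hexagon argument behind Matsumoto's theorem [Mt], in the style of Newman [N].

## 2. The relations, row by row

Let $U$ be the vector space with basis $Y$. We omit tensor signs, so $U^n=U^{\otimes n}$, $UK=U\otimes K$, and so on. Since $p_{kl}+q_{kl}\ne0$, we have $U^2=I\oplus J$, where
$$
I=\operatorname{span}\{kl-q_{kl}\,lk\},\qquad J=\operatorname{span}\{kl+p_{kl}\,lk\}.
$$
Let $R(c)$ be the operator on $U^2$ equal to $-1$ on $I$ and to $c$ on $J$. A subscript $i$ means that an operator acts in positions $i,i+1$. Put $K_a=I$ if $a$ is even and $K_a=J$ if $a$ is odd.

For $a\ne b$, relations (1) say that
$$
[ba\mid f]=-q_{ab}[ab\mid f]\quad(f\in I),\qquad [ba\mid f]=p_{ab}[ab\mid f]\quad(f\in J).
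$$
Exchanging $a$ and $b$ gives equivalent relations. For $a=b$, relations (1) say that $[aa\mid K_a]=0$.

Multiplying brackets concatenates their words, up to a sign that depends only on the total parities of those words. This sign is the same for all terms of a relation. Fix any total orders on $X$ and $Y$. The degree $n$ part of $M$ is therefore the direct sum of copies $[\mathbf a\mid U^n]$ of $U^n$, one for each $\mathbf a\in X^n$, modulo
$$
[\cdots ba\cdots\mid u]=q_{ab}\,[\cdots ab\cdots\mid R(c_{ab})_i\,u]\qquad(a<b,\ u\in U^n), \tag{2}
$$
$$
[\cdots aa\cdots\mid u]=0\qquad(u\in U^{i-1}K_aU^{n-i-1}). \tag{3}
$$
Here the displayed row letters occupy positions $i,i+1$.

Thus $M=\bigoplus M_{\mathbf s}$, where $\mathbf s$ runs over the weakly increasing row words and $M_{\mathbf s}$ is spanned by the brackets whose row word is a rearrangement of $\mathbf s$. Define
$$
N_{\mathbf s}=U^n\Big/\sum_{i:\ s_i=s_{i+1}}U^{i-1}K_{s_i}U^{n-i-1},
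\qquad
\pi_{\mathbf s}\colon N_{\mathbf s}\to M_{\mathbf s},\quad u\mapsto[\mathbf s\mid u].
$$

**Lemma 1.** *The ordered monomials span $M$. Moreover, $M$ has classical dimension if and only if every $\pi_{\mathbf s}$ is injective.*

*Proof.* Relation (2) sorts any row word, so $\pi_{\mathbf s}$ is onto. It suffices to find a basis of $N_{\mathbf s}$ that maps, up to signs, to the ordered monomials with row word $\mathbf s$.

The space $N_{\mathbf s}$ is a tensor product of homogeneous components of the algebras $T(U)/(K_a)$, one for each row. Such an algebra has relations $kl=\theta_{kl}\,lk$, with $\theta=q$ or $\theta=-p$. Here $\theta_{kl}\theta_{lk}=1$, and $\theta_{kk}=-1$ exactly when $t_{ak}$ is odd.

This algebra is spanned by the weakly increasing words that repeat no letter with $\theta_{kk}=-1$. To see that they are independent, send a word to zero if it repeats such a letter. Otherwise send it to its increasing rearrangement multiplied by $\prod_{i<j,\ k_i>k_j}\theta_{k_ik_j}$. This linear map kills the ideal and fixes the spanning words. ∎

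## 3. The identity

**Lemma 2.** *Let $c\ne0,-1$, let $R=R(c)$, and let $K$ be either $I$ or $J$. Then*
$$
R_2R_1(UK)\subseteq KU\quad\Longleftrightarrow\quad Y\text{ admits a $c$-order}.
$$

*Proof.* Apply $R$ to the decomposition
$$
(p_{kl}+q_{kl})\,kl=p_{kl}(kl-q_{kl}\,lk)+q_{kl}(kl+p_{kl}\,lk).
$$
For all $k,l$, equal or not, this gives
$$
R(kl)=\alpha_{kl}\,kl+\beta_{kl}\,lk,\qquad
\alpha_{kl}=\frac{c-c_{kl}}{1+c_{kl}},\qquad
\beta_{kl}=\frac{(1+c)\,p_{kl}}{1+c_{kl}}. \tag{4}
$$
Since $c_{lk}=c_{kl}^{-1}$, we have
$$
\alpha_{kl}+\alpha_{lk}=c-1,\qquad\text{and}\qquad \alpha_{kl}=0\iff c_{kl}=c. \tag{5}
$$

Put $(\theta,\mu)=(q,c)$ if $K=I$, and $(\theta,\mu)=(-p,-1)$ if $K=J$. In both cases $K$ is spanned by the elements $r_{kl}=kl-\theta_{kl}\,lk$, and $\beta_{kl}=(\mu-\alpha_{kl})\theta_{kl}$.

Modulo $KU$ we have $\theta_{kl}\,lkm\equiv klm$. Applying (4) twice therefore gives
$$
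R_2R_1(klm)\equiv
\bigl(\alpha_{kl}\alpha_{lm}+(\mu-\alpha_{kl})\alpha_{km}\bigr)\,klm
+\alpha_{kl}(\mu-\alpha_{lm})\theta_{lm}\,kml
+\beta_{kl}\beta_{km}\,lmk .
$$
Subtract $\theta_{lm}$ times the same formula with $l$ and $m$ exchanged. The last terms combine to $\beta_{kl}\beta_{km}\,r_{lm}k\in KU$, and the terms containing $\mu$ cancel. What remains, for all $k,l,m$, is
$$
\boxed{\;R_2R_1(k\,r_{lm})\equiv D_{klm}\;k\,r_{lm}\pmod{KU},\qquad
D_{klm}=\alpha_{kl}\alpha_{lm}+\alpha_{km}(\alpha_{ml}-\alpha_{kl}).\;} \tag{6}
$$

*Suppose that the inclusion holds.* If $k\ne l$ and $l\ne m$, then $k\,r_{lm}\notin KU$, because its component with last letter $m$ is $kl\notin K$. So $D_{klm}=0$ for all such triples. Taking $m=k$ gives
$$
\alpha_{kl}\alpha_{lk}=0\qquad(k\ne l).
$$

If $c=1$, both factors vanish by (5), and every order is a $c$-order. If $c\ne1$, exactly one factor vanishes. For distinct $k,l$, declare $k>l$ when $\alpha_{kl}\ne0$. This relation is transitive: if $k>l$ and $l>m$, then $k\neq m$, and $\alpha_{km}=0$ would give $D_{klm}=\alpha_{kl}\alpha_{lm}\ne0$. It is therefore a total order, and by (5) it is a $c$-order.

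*Suppose that $Y$ has a $c$-order*, so that $\alpha_{kl}=0$ for $k<l$. The $r_{lm}$ with $l\le m$ span $K$, so assume $l\le m$. By (5),
$$
D_{klm}=\alpha_{lk}\alpha_{km}+\alpha_{lm}(\alpha_{kl}-\alpha_{km}).
$$
The second term vanishes both for $l<m$ and for $l=m$. The first vanishes unless $m\le k\le l$, which forces $k=l=m$. In that case $k\,r_{kk}=r_{kk}\,k$ already lies in $KU$. So (6) gives the inclusion. ∎

## 4. Necessity

Suppose that $M$ has classical dimension. Choose rows $a<b$, and put $c=c_{ab}$ and $R=R(c)$. For $u\in UK_a$, relations (3) and (2) give
$$
0=[baa\mid u]=q_{ab}^2\,[aab\mid R_2R_1u]. \tag{7}
$$
By Lemma 1, $\pi_{aab}$ is injective, so $R_2R_1u\in K_aU$. By Lemma 2, $Y$ admits a $c$-order.

Now transpose. Let $X^*$ be $X$ with the parameters $p^*_{ab}=q_{ba}$ and $q^*_{ab}=p_{ba}$, and define $Y^*$ in the same way. This leaves all the ratios $c_{ab}$ and $c_{kl}$ unchanged.

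The map $[\mathbf a\mid\mathbf k]\mapsto[\mathbf k\mid\mathbf a]$ carries the two families (1) for $M(X,Y)$ to those for $M(Y^*,X^*)$, in the opposite order. It does the same after prefixes and suffixes are attached, so it is an isomorphism of graded vector spaces. Hence $M(Y^*,X^*)$ also has classical dimension.

Choose $k<l$ in the $c$-order of $Y$, so that $c_{kl}=c$. Applying the first paragraph to the rows $k,l$ of $M(Y^*,X^*)$ shows that $X$ admits a $c$-order. ∎

## 5. Sufficiency

Give $X$ and $Y$ their $c$-orders, and put $R=R(c)$. By Lemma 2, $R_2R_1$ maps the eigenspaces $UI$ and $UJ$ of $R_2$ into the eigenspaces $IU$ and $JU$ of $R_1$, with the same eigenvalues. Hence
$$
R_1R_2R_1=R_2R_1R_2. \tag{8}
$$

Put $\lambda_{ab}=q_{ab}$ for $a<b$. Put $\lambda_{aa}=c^{-1}$ for even $a$ and $\lambda_{aa}=-1$ for odd $a$. Since $c\ne-1$, the image of $1-\lambda_{aa}R$ is $K_a$. So (2) and (3) together say exactly that the bracket is unchanged by the moves
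$$
\text{move }i:\qquad(\cdots ba\cdots,\ u)\longmapsto(\cdots ab\cdots,\ \lambda_{ab}R_iu),\qquad\text{allowed when }a\le b .
$$
A move with $a<b$ lowers the number of inversions of the row word. A move with $a=b$ leaves the row word unchanged.

Fix a weakly increasing word $\mathbf s$. For each rearrangement $\mathbf a$ of $\mathbf s$, we construct a linear map $\varphi(\mathbf a,\cdot)\colon U^n\to N_{\mathbf s}$ such that every allowed move from $\mathbf a$ preserves $\varphi$. We use induction on the number of inversions of $\mathbf a$.

For $\mathbf a=\mathbf s$, take the quotient map. It is invariant by the definition of $N_{\mathbf s}$.

For $\mathbf a\ne\mathbf s$, choose $j$ with $a_j>a_{j+1}$, and define $\varphi(\mathbf a,\cdot)$ by requiring that move $j$ preserve $\varphi$. Let $i\ne j$ be another allowed move from $\mathbf a$.

- If $|i-j|>1$, the sequences of moves $(i,j)$ and $(j,i)$ are allowed and have the same result.
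- If $|i-j|=1$, the three row letters involved are weakly decreasing, so the sequences $(i,j,i)$ and $(j,i,j)$ are allowed. Each exchanges every pair of the three letters once, so both produce the same scalar. By (8), they have the same result.

Apart from the initial move $i$, every move in these sequences either is move $j$ from $\mathbf a$ or starts from a word with fewer inversions. All those moves preserve $\varphi$. Hence the initial move $i$ does too, which completes the induction.

Thus $\varphi$ descends to a linear map $M_{\mathbf s}\to N_{\mathbf s}$ that is a left inverse of $\pi_{\mathbf s}$. By Lemma 1, $M$ has classical dimension. For any total orders, the ordered monomials span $M$ and their number in each degree equals the dimension, so they form a basis. This proves the theorem. ∎

## 6. Two remarks

**One row or one column.** If $|X|\le1$, there are no relations (2). Every $\pi_{\mathbf s}$ is then an isomorphism, and $M$ has classical dimension for all parameters. By transposition, the same holds if $|Y|\le1$. So the criterion does need two rows and two columns. For example, over $\mathbb Q$ a set $Y=\{1,2,3\}$ with $c_{12}=2$ and $c_{13}=c_{23}=1$ has no $c$-order for any $c$.

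**The obstruction is explicit.** For arbitrary parameters, (6) and (7) give the relation $D_{klm}\,[aab\mid k\,r_{lm}]=0$ in $M$, where $c=c_{ab}$ and $K=K_a$. For even indices and $m=k\neq l$, it becomes
$$
(c_{ab}-c_{kl})\,(c_{ab}-c_{kl}^{-1})\;t_{ak}\,\bigl(t_{ak}t_{bl}-q_{kl}\,t_{al}t_{bk}\bigr)=0 .
$$
When the constants do not match, a $2\times2$ quantum minor is therefore annihilated by one of its own entries.
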